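\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Gh}{\widehat G}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathrm I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathtt{HS}}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{crit}{Criterion}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the multiplier theorem]
{A short proof of the $L^p$ multiplier theorem on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

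\begin{abstract}
In this note we give a short proof of the Mikhlin type theorem of
Ruzhansky and Wirth for Fourier multipliers on compact Lie groups,
including the weak type $(1,1)$ estimate and the refinement in terms
of the root system. H\"ormander's condition on the kernel is obtained
from one elementary estimate for Fourier series. No
Littlewood--Paley decomposition, Leibniz rule for difference
operators or heat kernel bound is needed.
\end{abstract}
\maketitle

\section{Introduction}

In this note we give a new proof of the theorem of Ruzhansky and
Wirth \cite{RW} on Fourier multipliers on a compact Lie group $G$ of
dimension $n$. It states that a left-invariant operator is of weak
type $(1,1)$ and bounded on $L^p(G)$, $1<p<\infty$, if its matrix
symbol satisfies difference conditions of Mikhlin type up to the
first even order above $n/2$.

The Euclidean model is the theorem of Mikhlin and H\"ormander, see
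\cite{Horm}. Non-central multipliers on $\mathrm{SU}(2)$ were treated
by Coifman and Weiss \cite{CW70,CW}, and the difference operators
used on general groups come from Ruzhansky and Turunen \cite{RT}. The
proof in \cite{RW} constructs a family of central mollifiers,
estimates them with weights in Sobolev spaces of negative order, and
combines these estimates with an iterated Leibniz rule to verify a
criterion of Coifman and de Guzm\'an \cite{CdG}.

A second proof is due to Fischer \cite{F}, see also Cardona and
Ruzhansky \cite{CR}. She obtains a sharp theorem of H\"ormander type,
and from it the Mikhlin theorem with $[n/2]+1$ differences. Her
argument uses smooth dyadic functions of the Laplacian, weighted
estimates for their kernels based on the heat kernel, and again a
Leibniz rule. A similar decomposition underlies the recent kernel
estimates for pseudo-differential operators in \cite{CYR}. On the
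real line, Mei \cite{Mei} has given a proof of the BMO estimate which
avoids kernel estimates altogether.

In both proofs on $G$ the symbol is first multiplied by a frequency
cut-off, and differences are then applied to the product. Most of the
work goes into the differences of the cut-off. We proceed in the
opposite order. A difference of the symbol is the Fourier transform
of $u=qk$, where $k$ is the convolution kernel and $q$ is a smooth
function. We estimate the increments of $u$ by cutting its Fourier
series in two, and the cut can be sharp because no difference is
applied to it. Division by $q$ then bounds the increments of $k$ on
an annulus, up to a small multiple of the integral of $|k|$ over the
same annulus. That integral is controlled by testing the operator on
the indicator function of a small ball. This gives H\"ormander's
kernel condition, and the Calder\'on--Zygmund theorem, on which the
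earlier proofs also rest, completes the argument.

The individual devices are classical. Verifying the kernel condition
by means of a weight and the Plancherel identity is H\"ormander's
idea \cite{Horm}. Our Lemma~\ref{lem:HY} is a weak type
Hausdorff--Young inequality, proved by the splitting into low and
high frequencies familiar from Sobolev inequalities, see e.g.\
\cite[Section 1.3]{BCD}. Testing an $L^2$-bounded singular integral
on bump functions is standard, see \cite[Chapter VII]{Stein}. Our
contribution is the way in which they are combined in
Section~\ref{sec:main}.

Section~\ref{sec:statement} contains the notation and the statement
of the theorem, and Section~\ref{sec:proofs} its proof. In
Section~\ref{sec:roots} we deduce the refined theorem of \cite{RW},
under fewer assumptions when $n\ge2$.

\section{The multiplier theorem}\label{sec:statement}

Throughout, $G$ is a compact Lie group of dimension $n\ge1$, not
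necessarily connected. We write $1$ for its identity, $\mu$ for its
Haar probability measure and $\Gh$ for its unitary dual. The Fourier
coefficients of a distribution $v$ are the $d_\xi\times d_\xi$
matrices $\widehat v(\xi)=\int_G v(x)\xi(x)^*\dd x$. The inversion
and Plancherel formulae read
\[
 v(x)=\sum_{[\xi]\in\Gh}d_\xi\trace\big(\xi(x)\widehat v(\xi)\big),
 \qquad
 \|v\|_2^2=\sum_{[\xi]\in\Gh}d_\xi\|\widehat v(\xi)\|_{\HS}^2 .
\]
The left translate $T_hv(x)=v(h^{-1}x)$ has Fourier coefficients
$\widehat v(\xi)\xi(h)^*$. We fix a bi-invariant Riemannian metric,
denote by $\lambda_\xi^2$ the eigenvalue of the positive Laplacian on
the matrix coefficients of $\xi$, and put
$\jp\xi=\max\{1,\lambda_\xi\}$. We write $a\lesssim b$ for $a\le Cb$
with $C$ independent of the running variables, and $a\asymp b$ for
$a\lesssim b\lesssim a$.

A continuous left-invariant linear operator
$A:C^\infty(G)\to\mathcal D'(G)$ has the form
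\begin{equation}\label{eq:conv}
 Af(x)=f*k(x)=\int_G f(h)\,k(h^{-1}x)\dd h
\end{equation}
with $k\in\mathcal D'(G)$. Its symbol is $\sigma_A=\widehat k$, so
that $\widehat{Af}=\sigma_A\widehat f$. By the Plancherel identity,
$A$ is bounded on $L^2(G)$ if $\sup_\xi\|\sigma_A(\xi)\|_\op<\infty$.

Each $q\in C^\infty(G)$ defines a difference operator $\triangle_q$
by
\[
 \triangle_q\widehat v=\widehat{qv},\qquad v\in\mathcal D'(G),
\]
and $\triangle_q\triangle_{q'}=\triangle_{qq'}$. For an irreducible
unitary representation $\eta$, the operator belonging to the $(i,j)$
entry of $\eta(x)-\I$ is denoted by ${}_\eta\D_{ij}$. As in
\cite{RW}, $\D^\alpha$ stands for a product of $|\alpha|$ such
operators. The result to be proved is \cite[Theorem 2.1]{RW}.

\begin{thm}[Ruzhansky--Wirth]\label{thm:main}
Let $\varkappa$ be the least even integer with $\varkappa>n/2$.
Suppose that the symbol of a left-invariant operator
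$A:C^\infty(G)\to\mathcal D'(G)$ obeys
\begin{equation}\label{eq:Mikhlin}
 \|\D^\alpha\sigma_A(\xi)\|_\op\le C_\alpha\jp\xi^{-|\alpha|},
 \qquad [\xi]\in\Gh,
\end{equation}
whenever $|\alpha|\le\varkappa$. Then $A$ has weak type $(1,1)$ and
is bounded on $L^p(G)$ for every $1<p<\infty$.
\end{thm}

\begin{rem}
a) The proof uses \eqref{eq:Mikhlin} only for $|\alpha|=0$ and
$|\alpha|=[n/2]+1$. That the order need not be even is known from
\cite{F}.
\\
b) For $n\ge2$ it is enough to assume that the symbol is bounded and
to impose a condition on one difference of order $\varkappa$, see
Corollary~\ref{cor:roots}.
\\
c) We do not treat the fractional Sobolev conditions of \cite{F}.
\end{rem}

\section{Proofs}\label{sec:proofs}

We first record some elementary facts about the distance on $G$ and
prove the estimate for Fourier series. We then recall the
Calder\'on--Zygmund theorem and verify its hypothesis. This gives
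Theorem~\ref{thm:refined}, which contains Theorem~\ref{thm:main}.

\subsection{The distance on $G$}
Let $\dist$ be the minimum of $1$ and the Riemannian distance, so
that points in different components are at distance $1$. This is a
bi-invariant metric. We put
\[
 |x|=\dist(x,1),\qquad B_r=\{x:|x|\le r\},\qquad
 \varphi_r=\mu(B_r)^{-1}\mathbf 1_{B_r}.
\]
For $0<r\le1$ we have $\mu(B_r)\asymp r^n$, and hence
$\|\varphi_r\|_2\asymp r^{-n/2}$. For a finite non-empty set
$Z\subset G$ we write $|x|_Z=\dist(x,Z)$. For Theorem~\ref{thm:main}
the reader may take $Z=\{1\}$ and $|x|_Z=|x|$ everywhere.

If $\tau$ is a finite-dimensional unitary representation with finite
kernel $Z$, then
\begin{equation}\label{eq:tau}
 \|\tau(x)-\I\|_{\HS}\asymp|x|_Z .
\end{equation}
This holds near $Z$ because $\tau$ is an immersion, and elsewhere by
compactness.

For all $[\xi]\in\Gh$ and $h\in G$ we have
\begin{equation}\label{eq:Lip}
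 \|\xi(h)-\I\|_\op\le2\min\{1,\jp\xi|h|\}.
\end{equation}
Indeed, the bound $2$ is trivial and covers the case $|h|=1$. If
$|h|<1$, then $h=\exp(|h|X_1)$ for some orthonormal basis
$X_1,\dots,X_n$ of the Lie algebra. The identity
$\sum_j\mathrm d\xi(X_j)^*\mathrm d\xi(X_j)=\lambda_\xi^2\I$ gives
$\|\mathrm d\xi(X_1)\|_\op\le\lambda_\xi$, so that
$\|\xi(h)-\I\|_\op\le\lambda_\xi|h|$.

\subsection{An estimate for Fourier series}

\begin{lem}\label{lem:HY}
Let $n/2<s<n$, and let $v\in\mathcal D'(G)$ satisfy
$\|\widehat v(\xi)\|_\op\le\jp\xi^{-s}$ for all $[\xi]\in\Gh$. Then
$v\in L^2(G)$, and for every measurable $E\subset G$
\[
 \|v\|_{L^1(E)}\le C_s\,\mu(E)^{s/n}.
\]
\end{lem}

\begin{proof}
We first recall the upper bound in Weyl's law. Let $t\ge1$ and
$r=1/(4t)$. If $\jp\xi\le t$, then
$\|\widehat\varphi_r(\xi)-\I\|_\op\le1/2$ by \eqref{eq:Lip}, and so
$\|\widehat\varphi_r(\xi)\|_{\HS}^2\ge d_\xi/4$. Hence
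\[
 \sum_{\jp\xi\le t}d_\xi^2\le4\|\varphi_r\|_2^2\lesssim t^n .
\]
For $0<t<1$ the sum is empty. Given $t>0$, write $v=v_0+v_1$, where
$v_0$ is the part of the Fourier series with $\jp\xi\le t$. Summing
the last bound over dyadic ranges of $\jp\xi$, we get
\[
 \|v_0\|_\infty\le\sum_{\jp\xi\le t}d_\xi^2\jp\xi^{-s}
 \lesssim t^{n-s},\qquad
 \|v_1\|_2^2\le\sum_{\jp\xi>t}d_\xi^2\jp\xi^{-2s}\lesssim t^{n-2s}.
\]
Thus $v\in L^2(G)$ and
$\|v\|_{L^1(E)}\lesssim\mu(E)t^{n-s}+\mu(E)^{1/2}t^{n/2-s}$. We may
assume $\mu(E)>0$, and take $t=\mu(E)^{-1/n}$.
\end{proof}

\subsection{The Calder\'on--Zygmund theorem}
We use it in the following form.

\begin{crit}
Let $Af=f*k$ be bounded on $L^2(G)$. Suppose that $k$ is locally
integrable on $G\setminus Z$ and that
\begin{equation}\label{eq:Horm}
 \sup_{h\ne1}\int_{|x|_Z>2|h|}|k(h^{-1}x)-k(x)|\dd x<\infty .
\end{equation}
Then $A$ has weak type $(1,1)$ and is bounded on $L^p(G)$ for
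$1<p\le2$.
\end{crit}

For $Z=\{1\}$ this is the standard theorem on singular integrals on
spaces of homogeneous type
\cite[Chapitre III, Th\'eor\`eme 2.4]{CW}. Larger sets $Z$ are needed
only in Section~\ref{sec:roots}, and we check in
Section~\ref{sec:CZ} that the usual proof covers them. Note that if
$k$ is locally integrable on $G\setminus Z$ and $f\in L^2(G)$, then
\eqref{eq:conv} holds as an absolutely convergent integral for almost
all $x\notin(\supp f)Z$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We prove the following more precise statement.

\begin{thm}\label{thm:refined}
Let $m$ be an integer with $n/2<m\le n$, let $Z\subset G$ be finite
and non-empty, and let $q=(q_1,\dots,q_N):G\to\C^N$ be smooth with
$|q(x)|\asymp|x|_Z^m$. Suppose that the symbol of a left-invariant
operator $A$ obeys
\begin{equation}\label{eq:hyp}
 \|\sigma_A(\xi)\|_\op\le C,\qquad
 \|\triangle_{q_j}\sigma_A(\xi)\|_\op\le C\jp\xi^{-m}
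\end{equation}
for $1\le j\le N$ and $[\xi]\in\Gh$. Then $A$ has weak type $(1,1)$
and is bounded on $L^p(G)$ for every $1<p<\infty$.
\end{thm}

To obtain Theorem~\ref{thm:main}, take $m=[n/2]+1$, which is at most
$\min\{n,\varkappa\}$. Choose a faithful unitary representation
$\tau$ of $G$, written as a finite direct sum of irreducible ones,
and let the $q_j$ be all ordered products of $m$ entries of
$\tau-\I$. Then $|q(x)|=\|\tau(x)-\I\|_{\HS}^m\asymp|x|^m$ by
\eqref{eq:tau}. Each non-zero $\triangle_{q_j}$ is a $\D^\alpha$ with
$|\alpha|=m$, so \eqref{eq:Mikhlin} implies \eqref{eq:hyp}.

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
The operator $A$ is bounded on $L^2(G)$. Let $k$ be its kernel, and
put $u=qk$ and $s=m-\frac14$. Then $n/2<s<n$, and the components of
$u$ satisfy $\|\widehat u_j(\xi)\|_\op\lesssim\jp\xi^{-m}$. By
Lemma~\ref{lem:HY} they belong to $L^2(G)$. Hence on $G\setminus Z$
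the kernel $k=|q|^{-2}\sum_j\overline{q_j}u_j$ is a locally
integrable function. We estimate it on the annuli
\[
 S_R=\{x:R<|x|_Z\le2R\},\qquad 0<R<1,
\]
which have measure $\mu(S_R)\lesssim R^n$. Let $|h|\le R/2$.

\smallskip\noindent
\emph{Step 1: increments of $u$.} By \eqref{eq:Lip} and the
inequality $\min\{1,a\}\le a^{1/4}$, the Fourier coefficients
$\widehat u_j(\xi)(\xi(h)^*-\I)$ of $T_hu_j-u_j$ have operator norm
$\lesssim|h|^{1/4}\jp\xi^{-s}$. So Lemma~\ref{lem:HY} gives
\begin{equation}\label{eq:u}
 \|T_hu-u\|_{L^1(S_R)}\lesssim|h|^{1/4}R^{m-1/4}.
\end{equation}

\smallskip\noindent
\emph{Step 2: division by $q$.} Since $q$ is smooth and vanishes to
order $m$ on $Z$, we have $|\nabla q(y)|\lesssim|y|_Z^{m-1}$. For
$x\in S_R$, a shortest geodesic from $x$ to $h^{-1}x$ has length
$|h|$ and stays in the set $R/2\le|y|_Z\le5R/2$. Therefore
$|T_hq|\gtrsim R^m$ and $|T_hq-q|\lesssim|h|R^{m-1}$ on $S_R$. The
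identity
\[
 (T_hq)\,(T_hk-k)=(T_hu-u)-(T_hq-q)\,k
\]
and \eqref{eq:u} now yield
\begin{equation}\label{eq:key}
 \|T_hk-k\|_{L^1(S_R)}
 \le C_0\Big(\frac{|h|}R\Big)^{1/4}
    +C_0\,\frac{|h|}R\,\|k\|_{L^1(S_R)},
\end{equation}
with $C_0\ge1$ independent of $R$ and $h$.

\smallskip\noindent
\emph{Step 3: the size of $k$.} Let $r=R/(2C_0)$. By \eqref{eq:conv},
on $S_R$ the function $A\varphi_r$ is the average of $T_hk$ over
$h\in B_r$. Averaging \eqref{eq:key}, we obtain
\[
 \|A\varphi_r-k\|_{L^1(S_R)}\le C_0+\tfrac12\|k\|_{L^1(S_R)} .
\]
The last norm is finite and can be absorbed. Since $A$ is bounded on
$L^2(G)$,
\[
 \|k\|_{L^1(S_R)}\le2C_0+2\|A\varphi_r\|_{L^1(S_R)}
 \lesssim1+\mu(S_R)^{1/2}\|\varphi_r\|_2\lesssim1 .
\]

\smallskip\noindent
\emph{Step 4: conclusion.} Inserting this into \eqref{eq:key} gives
\[
 \|T_hk-k\|_{L^1(S_R)}\lesssim(|h|/R)^{1/4}.
\]
For $h\ne1$ the annuli with $R=2^i|h|<1$, $i\ge1$, cover the set
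$|x|_Z>2|h|$, and summing over $i$ proves \eqref{eq:Horm}. The
Criterion gives the weak type $(1,1)$ and the range $1<p\le2$.

Finally, write $v^*(x)=\overline{v(x^{-1})}$, so that
$\widehat{v^*}(\xi)=\widehat v(\xi)^*$. The adjoint $A^*$ has kernel
$k^*$, and $q_j^*k^*=u_j^*$. Thus $A^*$ satisfies the hypotheses with
$q_j^*$ and $Z^{-1}$ in place of $q_j$ and $Z$, and the range
$2<p<\infty$ follows by duality.
\end{proof}

\section{Applications to differences associated to the root system}
\label{sec:roots}

\subsection{Conditions on a single difference}
The refined theorem \cite[Theorem 3.5]{RW} is stated in terms of a
finite family $\Delta_0$ of irreducible representations, called there
the extended root system. It consists of the non-trivial constituents
of the adjoint representation and of further representations, in
conjugate pairs, which account for the centre. We use only that
$\tau=\bigoplus_{\eta\in\Delta_0}\eta$ has a real character and a
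finite kernel $Z$, cf.\ \cite[Remark 3.2]{RW}. So let $\Delta_0$ be
any finite family with these two properties. By \eqref{eq:tau},
\[
 \rho^2(x):=\sum_{\eta\in\Delta_0}\big(d_\eta-\trace\eta(x)\big)
 =\tfrac12\|\tau(x)-\I\|_{\HS}^2\asymp|x|_Z^2 .
\]

\begin{cor}\label{cor:roots}
Let $\varkappa$ be as in Theorem~\ref{thm:main}, and let $A$ be a
left-invariant operator with
\[
 \|\sigma_A(\xi)\|_\op\le C,\qquad
 \|(\triangle_{\rho^2})^{\varkappa/2}\sigma_A(\xi)\|_\op
 \le C\jp\xi^{-\varkappa},\qquad[\xi]\in\Gh .
\]
If $n=1$, assume also that
$\|{}_\eta\D_{ij}\sigma_A(\xi)\|_\op\le C\jp\xi^{-1}$ for all
$\eta\in\Delta_0$ and all $i,j$. Then $A$ has weak type $(1,1)$ and
is bounded on $L^p(G)$ for every $1<p<\infty$.
\end{cor}

\begin{proof}
We have $\varkappa=2$ for $n=2,3$, and $\varkappa\le n/2+2\le n$ for
$n\ge4$. Hence for $n\ge2$ Theorem~\ref{thm:refined} applies with
$m=\varkappa$ and the single smooth function
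$q=(\rho^2)^{\varkappa/2}$. For $n=1$ it applies with $m=1$ and the
entries of $\tau-\I$ as the $q_j$.
\end{proof}

This contains \cite[Theorem 3.5]{RW}, where the same condition of
order $\varkappa$ is assumed together with \eqref{eq:Mikhlin} for all
products of at most $\varkappa-1$ operators ${}_\eta\D_{ij}$,
$\eta\in\Delta_0$.

\begin{expl}
Let $G=\mathbb T^n$ with $n=2$ or $3$, and let $\Delta_0$ consist of
the characters $\mathrm e^{\pm2\pi\mathrm i x_j}$. By
Corollary~\ref{cor:roots}, a bounded sequence $\sigma$ on
$\mathbb Z^n$ is a multiplier of weak type $(1,1)$ and of $L^p$,
$1<p<\infty$, as soon as
\[
 \Big|2n\,\sigma(\xi)
 -\sum_{j=1}^n\big(\sigma(\xi+e_j)+\sigma(\xi-e_j)\big)\Big|
 \le C\jp\xi^{-2},
\]
where $e_1,\dots,e_n$ is the standard basis. The first order
conditions in \cite[Remark 2.9]{RW} can thus be omitted.
\end{expl}

\begin{expl}
For $G=\mathrm{SU}(2)$ and $\Delta_0=\{\mathrm{Ad}\}$ we have
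$Z=\{\pm1\}$. Convolution with the point mass at $-1$ satisfies the
hypotheses of Corollary~\ref{cor:roots}. So the kernel can be
singular away from the identity, and this is why we allowed a finite
set $Z$.
\end{expl}

\subsection{Proof of the Criterion for a finite singular set}
\label{sec:CZ}
We repeat the standard argument with a larger exceptional set. Let
$f\in L^2(G)$ and $\lambda>0$. We have to show that
$\mu\{|Af|>\lambda\}\lesssim\|f\|_1/\lambda$, and since $\mu(G)=1$ we
may assume that $\lambda$ exceeds a large fixed multiple of
$\|f\|_1$. The Calder\'on--Zygmund decomposition
\cite[Chapitre III, \S2]{CW} gives $f=f_0+\sum_jb_j$, where $b_j$ has
integral zero and is supported in a ball $y_jB_{r_j}$, $r_j\le1$, and
\begin{gather*}
 |f_0|\lesssim\lambda,\qquad\sum_j|b_j|\lesssim|f|+\lambda,\\
 \|f_0\|_1+\sum_j\|b_j\|_1\lesssim\|f\|_1,\qquad
 \sum_jr_j^n\lesssim\|f\|_1/\lambda .
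\end{gather*}
In particular $\sum_jb_j$ converges in $L^2(G)$, and
$\|Af_0\|_2^2\lesssim\lambda\|f\|_1$. As $Z$ is finite, the set
$E=\bigcup_jy_jB_{2r_j}Z$ has measure $\lesssim\|f\|_1/\lambda$. For
almost all $x$ with $|x|_Z>2r_j$,
\[
 Ab_j(y_jx)=\int_{B_{r_j}}b_j(y_jh)\big(k(h^{-1}x)-k(x)\big)\dd h,
\]
so that $\|Ab_j\|_{L^1(G\setminus E)}\lesssim\|b_j\|_1$ by
\eqref{eq:Horm}. Chebyshev's inequality now gives
\[
 \mu\{|Af|>\lambda\}
 \le\mu(E)+\frac4{\lambda^2}\|Af_0\|_2^2
   +\frac2\lambda\sum_j\|Ab_j\|_{L^1(G\setminus E)}
 \lesssim\frac{\|f\|_1}\lambda .
\]
The range $1<p<2$ follows by Marcinkiewicz interpolation. \qed

\begin{thebibliography}{99}

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin,
\emph{Fourier analysis and nonlinear partial differential equations},
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{CR} D.~Cardona and M.~Ruzhansky,
\emph{Fourier multipliers for Triebel--Lizorkin spaces on compact Lie
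groups}, arXiv:2101.12314.

\bibitem{CYR} D.~Cardona, R.~Yeghoyan and M.~Ruzhansky,
\emph{Kernel estimates and weak $(1,1)$-boundedness of
pseudo-differential operators on compact Lie groups},
arXiv:2602.14638.

\bibitem{CdG} R.~R.~Coifman and M.~de Guzm\'an,
\emph{Singular integrals and multipliers on homogeneous spaces},
Rev. Un. Mat. Argentina \textbf{25} (1970/71), 137--143.

\bibitem{CW70} R.~R.~Coifman and G.~Weiss,
\emph{Multiplier transformations of functions on $\mathrm{SU}(2)$ and
$\Sigma_2$}, Rev. Un. Mat. Argentina \textbf{25} (1970/71), 145--166.

\bibitem{CW} R.~R.~Coifman and G.~Weiss,
\emph{Analyse harmonique non-commutative sur certains espaces
homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{F} V.~Fischer,
\emph{Differential structure on the dual of a compact Lie group},
arXiv:1610.06348.

\bibitem{Horm} L.~H\"ormander,
\emph{Estimates for translation invariant operators in $L^p$ spaces},
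Acta Math. \textbf{104} (1960), 93--140.

\bibitem{Mei} T.~Mei,
\emph{An interpretation of the BMO boundedness of
H\"ormander--Mikhlin multipliers}, arXiv:2611.08192.

\bibitem{RT} M.~Ruzhansky and V.~Turunen,
\emph{Pseudo-differential operators and symmetries},
Birkh\"auser, Basel, 2010.

\bibitem{RW} M.~Ruzhansky and J.~Wirth,
\emph{$L^p$ Fourier multipliers on compact Lie groups},
Math. Z. \textbf{280} (2015), 621--642; arXiv:1102.3988.

\bibitem{Stein} E.~M.~Stein,
\emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, 1993.

\end{thebibliography}
\end{document}
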